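\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Lat}{\mathbb L}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Hard-disk pair correlation function]
{Nowhere smoothness of the hard-disk pair correlation function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pair correlation function of the hard-disk gas is shown not to be infinitely differentiable on any interval of distances beyond contact. This holds for all activities in the classical range of convergence of the Mayer series, outside a set of zero capacity, and confirms in dimension two a prediction made by Stillinger in 1971.
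\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of the pair correlation function of the gas of hard disks of unit diameter in the plane. Let $z$ be the activity and let $z_0=(\ee\pi)^{-1}$. For $|z|<z_0$ the correlation functions $\rho_1,\rho_2,\dots$ have a thermodynamic limit, which is holomorphic in $z$, see \cite[Sect.~4.2, 4.4]{Ruelle}. For $r=|x-y|>1$ one has
\begin{equation}\label{eq:Y}
\rho_2(x,y)=z^2Y(r;z),\qquad Y(r;z)=1+\sum_{n\ge1}Y_n(r)z^n,
\end{equation}
and $Y$ is bounded uniformly in $r>1$ and locally uniformly in $|z|<z_0$. The Mayer coefficients are given by
\begin{equation}\label{eq:Yn}
Y_n(r)=\frac1{n!}\int_{\R^{2n}}\psi\,dp_1\cdots dp_n,\qquad
\psi=\sum_\Gamma\prod_{\{a,b\}\in\Gamma}f_{ab}.
\end{equation}
Here $p_0=x$, $p_{n+1}=y$, and $f_{ab}=-\mathbf 1(|p_a-p_b|\le1)$. The sum is over the graphs on $\{0,1,\dots,n+1\}$ without the edge $\{0,n+1\}$, in which every vertex is connected to $0$ or to $n+1$. The \textit{radial distribution function} is $g(r;z)=z^2Y(r;z)/\rho_1^2$.

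For hard rods on a line $g$ is analytic between consecutive integers. In higher dimensions other singular distances appear. For instance, the second order term for spheres, computed by Nijboer and Van Hove \cite{NVH}, is singular at $r=\sqrt3$. Such distances come from clusters of touching particles which can transmit a force from $x$ to $y$; for the role of these stressed configurations see \cite{BBK}. Larger clusters give more distances, and Stillinger \cite{Stillinger} argued that for disks and spheres at positive density the singularities of $g$ should be dense. The prediction is still quoted, see e.g.\ \cite{WHT}. We know of no proof of it, nor of a proof that the singularities have even one finite accumulation point.

The difficulty is cancellation. The same distance may be produced by many clusters, their contributions can have either sign, and there is no visible way of listing them. We overcome this difficulty in the plane.

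\begin{thm}\label{thm:main}
There is a set $\mathcal P\subset\C$ of zero logarithmic capacity such that for every $z\in(0,z_0)\setminus\mathcal P$ the function $g(\,\cdot\,;z)$ is not $C^\infty$ on any open subinterval of $(1,\infty)$. In particular, it is nowhere real analytic on $(1,\infty)$.
\end{thm}

The set $\mathcal P$ has Hausdorff dimension zero. We do not know whether it can be taken empty. The range of activities may be enlarged to any domain to which $Y$ continues holomorphically in $z$ with the same kind of bounds. The proof uses the dimension in an essential way, and the case of spheres remains open.

To explain the method, consider first the coefficient
\[
Y_1(r)=-2\pi+\Bigl(2\arccos\frac r2-\frac r2\sqrt{4-r^2}\Bigr)\mathbf 1(r<2).
\]
Its singularity at $r=2$ is caused by a straight chain of three disks. The difference of the analytic functions which represent $Y_1$ on the two sides of $r=2$ is an integral over a cycle that shrinks to this chain. In general, the same difference for $Y_n$ at a point $r_0$ is the integral of the volume form over a relative cycle $\delta$, to which all clusters of length $r_0$ contribute. If $Y_n$ is smooth near $r_0$, then this integral vanishes, and so do the integrals over all cycles obtained from $\delta$ by monodromy in $r$.

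We never identify $\delta$. Instead we take its boundary on the set where all $n+2$ disks form a chain. Then we make the links of this chain join a rigid cluster, one link at a time. At each step the homology of the chain has an irreducible factor whose monodromy at $r=\infty$ has a Jordan block of the largest size that the dimension permits. Strata of smaller dimension cannot contain this factor, so the unknown clusters cannot interfere. This allows us to carry the vanishing of the integral from one step to the next. At the end only one configuration, up to congruence, is left, and its contribution is not zero.

The varieties of chains that we use are those of the ``banana'' Feynman integrals. Their Bessel representation and their maximally unipotent monodromy are known, see \cite{BKV}, \cite{BFKNS}; we include a proof of the form that we need. Passing from a stratum to its boundary by Picard--Lefschetz theory goes back to Pham \cite{Pham}, and the use of monodromy to study volumes to Arnold and Vassiliev, see \cite{Vassiliev}.

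Here is the plan. In Sect.~\ref{sect:main} we reduce Theorem \ref{thm:main} to a statement about the coefficients $Y_n$, Theorem \ref{thm:coef}, and recall some facts about algebraic families. Sect.~\ref{sect:chains} treats the monodromy of chains and contains the induction step. The rigid clusters are built in Sect.~\ref{sect:clusters}. Sect.~\ref{sect:mayer} provides the base of the induction, and Sect.~\ref{sect:proof} completes the proof. One elementary geometric verification is left to the Appendix.

The following notation is used throughout.

\textit{The lattice.} The plane is identified with $\C$. We put $\z=\ee^{\ii\pi/3}$ and $\Lat=\Z+\Z\z$, so that $\z+\z^{-1}=1$. If $w\in\Lat$, then $|w|^2\in\Z$ and $2\re w\in\Z$. A \textit{lattice direction} is a power of $\z$. Two points \textit{touch} if their distance is $1$.

\textit{Homology.} Coefficients are complex, and $H_*$ is the sum over all degrees. The dimension of a variety is its complex dimension. We write $H_*(W,\Delta)$ for $H_*(W,W\cap\Delta)$.

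\section{The main result}\label{sect:main}

\subsection{Main theorem}
We deduce Theorem \ref{thm:main} from the following result on the individual coefficients.

\begin{thm}\label{thm:coef}
There is a set of triples $(L,j,k)$ of positive integers for which the numbers
\begin{equation}\label{eq:r0}
r_0=\sqrt{L^2+Lj+j^2}-k
\end{equation}
are dense in $(1,\infty)$, and such that $Y_n$ with $n=2L+2j+k+3$ is not $C^\infty$ in any neighbourhood of $r_0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A countable union of polar sets (sets of zero capacity) is polar. So it suffices to show, for a fixed open interval $I\subset(1,\infty)$, that the set of $z$ for which $Y(\,\cdot\,;z)\in C^\infty(I)$ is polar.

By Theorem \ref{thm:coef} there are $n$ and $\phi\in C_0^\infty(I)$ such that $\phi Y_n$ is not smooth. Hence there are $C>0$ and real $\xi_i$ with $2\le|\xi_i|\to\infty$ such that $|\widehat{\phi Y_n}(\xi_i)|\ge|\xi_i|^{-C}$. Put
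\[
u_i(z)=\frac1{\log|\xi_i|}\log\Bigl|\int\phi(r)Y(r;z)\ee^{-\ii\xi_ir}dr\Bigr|,\qquad |z|<z_0 .
\]
These functions are subharmonic and locally uniformly bounded above. By Cauchy's inequality for the $n$th Taylor coefficient, their maxima over the circle $|z|=z_0/2$ are bounded below. By \cite[Theorem 4.1.9]{Hormander} we may pass to a subsequence such that $\limsup u_i$ agrees almost everywhere with a subharmonic function $u\not\equiv-\infty$. By \cite[Theorem 3.4.3]{Ransford} it agrees with $u$ outside a polar set. Thus $\{\limsup u_i=-\infty\}$ is polar. This set contains every $z$ for which $Y(\,\cdot\,;z)\in C^\infty(I)$.
\end{proof}

It remains to prove Theorem \ref{thm:coef}.

\subsection{More notation}\label{subsect:not}
A \textit{family} is a complex algebraic variety with a morphism to the $r$-line. By its dimension and its homology we mean those of the generic fibre. For a given triple $(L,j,k)$ only finitely many families and pairs of families will occur. There is a finite set $\Sigma\subset\C$ outside which all of them are topologically locally trivial \cite{Verdier}. By \cite{Hardt} we may also assume that the semialgebraic cycles introduced below are locally constant in homology for $r\in\R\setminus\Sigma$.

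Fix a strip $0<\im r<\eta$ free of points of $\Sigma$, and a base point in it. Homology groups of fibres over $\R\setminus\Sigma$ are identified with those over the base point by transport through this strip. For $c\in\R\cup\{+\infty\}$ let $T_c$ be the monodromy around $c$, reached along the strip. We use three standard results.

\textit{The monodromy theorem} \cite{Landman}. On the homology of a smooth projective family of dimension $p$ the eigenvalues of a local monodromy are roots of unity, and its Jordan blocks have size at most $p+1$.

\textit{The regularity theorem} \cite{Deligne}, \cite{Nilsson}. Consider a \textit{period}, that is, the integral of a regular algebraic form of top degree over a continuously varying absolute or relative cycle. It is a multivalued holomorphic function on $\C\setminus\Sigma$. Near $c\in\Sigma$ it is a finite sum of terms $(r-c)^a\log^b(r-c)\,\phi(r)$ with $a\in\Q$ and $\phi$ holomorphic. The same holds at infinity in the variable $1/r$.

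\textit{The Picard--Lefschetz formula} \cite{AGV}, \cite{Pham}. Suppose that a smooth family of dimension $p$ is trivial at infinity near $c$, and that the fibre over $c$ has only one critical point, which is non-degenerate. Then $T_c=1$ in degrees other than $p$, and in degree $p$ we have $T_c\gamma=\gamma\pm\langle\gamma,s\rangle s$. Here $s$ is the vanishing sphere and $\langle\ ,\ \rangle$ is the intersection number.

Let $\CA$ be the finite-dimensional algebra generated by the action of $\pi_1(\C\setminus\Sigma)$ on the direct sum of all our homology groups. A simple $\CA$-module $A$ \textit{occurs} in a module $V$ if it is a composition factor of $V$. Choose an idempotent $e\in\CA$ which has rank one on $A$ and annihilates the other simple modules. Then $V\mapsto eV$ is an exact functor, and $\dim eV$ is the multiplicity of $A$ in $V$. We call $A$ \textit{$p$-large} if $T_\infty$ has on $A$ a Jordan block of size greater than $p$.

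\begin{lem}\label{lem:large}
Let $A$ be $p$-large, $p\ge1$.
\begin{enumerate}
\item[(i)] $A$ does not occur in the homology of a pair of families of dimension less than $p$, nor in that of the product of such a family with a fixed variety.
\item[(ii)] If $\dim W\le p$ and $A$ occurs in $H_*(W)$, then it occurs in the Borel--Moore homology of $W$.
\item[(iii)] If $W_1,W_2$ are closed subfamilies with $\dim(W_1\cap W_2)<p$, then $eH_*(W_1\cup W_2)=eH_*(W_1)\oplus eH_*(W_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d=\dim W$. Let $\tilde W\to W$ be a resolution of the $d$-dimensional components, and let $\bar W$ be a smooth projective compactification of $\tilde W$. There are subfamilies $W'$, $\tilde W'$ of smaller dimension such that $H_*(W,W')=H_*(\tilde W,\tilde W')$. By Lefschetz duality $H_i(\bar W,\tilde W)=H^{2d-i}(\bar W\setminus\tilde W)$. Hence $H_*(W)$ and $H_*(\bar W)$ are related by long exact sequences whose remaining terms are the homology or cohomology of families of smaller dimension. The localization sequence gives the same for the Borel--Moore homology. Now (i) follows by induction on $d$ from the monodromy theorem and the K\"unneth formula, and then (ii) follows as well. Part (iii) is the Mayer--Vietoris sequence.
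\end{proof}

The same induction shows that $T_\infty^q$ is unipotent on all our modules for some $q\ge1$. We put $N=\log T_\infty^q\in\CA$.

\section{Monodromy of chains}\label{sect:chains}

\subsection{The varieties $Z(M,k)$}
In this section $M\ge1$ is a real number and $k\ge1$ is any integer. Let $G$ be the quotient of $(\C^*)^{k+1}$ by multiplication of all coordinates $t_0,\dots,t_k$ by a common factor. Let $\T\subset G$ be the real torus $|t_i|=1$. Put
\[
U=Mt_0+\sum_{i=1}^kt_i,\qquad V=\frac M{t_0}+\sum_{i=1}^k\frac1{t_i},\qquad F=UV,
\]
and let $Z=Z(M,k)$ be the family $\{F=r^2\}\subset G$. Its dimension is $p=k-1$. For $r\ne0$ the fibre can be identified with the set $U=V=r$. Its points in $\T$ are the planar chains with one link of length $M$ and $k$ unit links, whose ends are at distance $|r|$. A \textit{symmetry} is a transformation of $G$ generated by the inversion $t\mapsto t^{-1}$ and by permutations of links of equal length.

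Suppose that $k\ge2$, and let $M'\ge1$ satisfy $|M'-M|<1$. Define $\varphi\in(0,\pi)$ by $|M+\ee^{\ii\varphi}|=M'$, and set $W_0=\{t_1=\ee^{\ii\varphi}t_0\}$. Merging the first two links identifies $Z\cap W_0$ with $Z(M',k-1)$. The images of $W_0$ under symmetries are called \textit{walls}. We write
\[
\lambda=M+k,\qquad \lambda'=M'+k-1 .
\]

\begin{lem}\label{lem:tame}
Over $r\neq0$ the family $Z$ and the pair $(Z,W_0)$ are locally trivial at infinity. The non-zero critical values of $Z$ are among the numbers
\begin{equation}\label{eq:crit}
\pm M+i,\qquad i=-k,-k+2,\dots,k.
\end{equation}
The value $\lambda$ comes from a single non-degenerate critical point, and so does $M-k$ if $M>k$.
\end{lem}

\begin{proof}
Normalize $U=V=r$. Then $t_i\partial_{t_i}\log F=(t_i-t_i^{-1})/r$ for $i\ge1$. If these quantities are bounded, then so are $t_i^{\pm1}$, $i\ge1$, and hence so are $t_0^{\pm1}$. Thus the gradient of $F$ in the complete flat metric of $G$ tends to infinity at infinity, locally uniformly in $r\ne0$. The same applies to the restriction of $F$ to $W_0$. By a partition of unity, constant vector fields on the $r$-plane lift, outside a compact set, to bounded vector fields tangent to $W_0$. Their flows give the trivialization.

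At a critical point $t_i=\pm1$ for $i\ge 1$, and $U=V$ gives $t_0=\pm1$. This proves \eqref{eq:crit}. Take $t_0=1$ and write $\sigma=(t_1,\dots,t_k)^{\mathsf T}$. The Hessian of $F$ in the angles $\arg t_i$ is $2(\sigma\sigma^{\mathsf T}-U\operatorname{diag}\sigma)$, and its determinant is $\pm2^kMU^{k-1}\neq0$. The value $F=\lambda^2$ requires $\sigma=(1,\dots,1)$, and for $M>k$ the value $F=(M-k)^2$ requires $\sigma=(-1,\dots,-1)$.
\end{proof}

Denote by $s$ and $s_-$ the vanishing spheres at $\lambda$ and $M-k$. They are represented by the real level sets $\T\cap\{F=r^2\}$ for $r$ slightly below $\lambda$ and slightly above $M-k$ respectively.

\begin{lem}\label{lem:A}
Let $k\ge2$. The module $H_*(Z)$ has exactly one composition factor $A=A(M,k)$ on which $T_\lambda\neq1$, and its multiplicity is one. This factor is $p$-large and occurs in $\CA s$. If $M>k$, it also occurs in $\CA s_-$.
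\end{lem}

\begin{proof}
Take $t_0=1$ and $t_i=\ee^{\xi_i}$, and consider the periods of the form $d\xi_1\cdots d\xi_k/dF$. For real $\xi$ the function $F$ is strictly convex and proper, with minimum $\lambda^2$. So for $r>\lambda$ the cycle $s$ is represented by the set $\{\xi\in\R^k:F=r^2\}$. Denote its period by $\varpi(y)$, $y=r^2$.

For $\re w>0$ write $\Gamma(w)^2F^{-w}$ as the integral of $\ee^{-aU-bV}(ab)^{w-1}$ over $a,b>0$. Substituting $a=\kappa\ee^{\xi_0}/2$, $b=\kappa\ee^{-\xi_0}/2$ and integrating over $\xi_0,\dots,\xi_k$, we get
\[
\Gamma(w)^2\int_{\lambda^2}^\infty\varpi(y)y^{-w}dy
=2^{k+2}\int_0^\infty\Bigl(\frac\kappa2\Bigr)^{2w}K_0(M\kappa)K_0(\kappa)^k\,\frac{d\kappa}\kappa .
\]
The Bessel function $K_0(\kappa)$ equals $-I_0(\kappa)\log\kappa$ plus an even entire function. Moreover
\[
I_0(M\kappa)I_0(\kappa)^k=\int_\T I_0(\kappa\sqrt F)=\sum_{l\ge0}\frac{c_l}{l!^2}\Bigl(\frac\kappa2\Bigr)^{2l},\qquad c_l=\int_\T F^l,
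\]
where the Haar measure of $\T$ is normalized. Therefore the Mellin transform of $\varpi$ has poles only at $w=-l$. They have order $k$ and leading coefficient $(k+1)!\,c_l$. By the regularity theorem, $\varpi$ is near infinity a polynomial of degree $p$ in $\log y$, whose coefficients are convergent series in $1/y$. The leading coefficient is a non-zero multiple of
\[
S(r)=\sum_{l\ge0}c_l\,r^{-2l-2}=\int_\T\frac1{r^2-F}.
\]
Thus the period of $N^ps$ is a non-zero multiple of $S$.

The function $S$ is the Stieltjes transform of the distribution of $F$ on $\T$. Its jump across the real axis does not vanish identically near an end of the range of $\sqrt F$. Hence $S$ is not single-valued around $\lambda$, nor around $M-k$ when $M>k$. By the Picard--Lefschetz formula,
\[
\langle N^ps,s\rangle\ne0,\qquad \text{and}\qquad \langle N^ps,s_-\rangle\ne0\quad\text{if } M>k.
\]
Put $P=(T_\lambda-1)N^p$. Then $Ps$ is a non-zero multiple of $s$, so $P$ is not nilpotent on $\CA s$. Consequently $\CA s$ has a composition factor on which both $T_\lambda-1$ and $N^p$ are non-zero. Since $T_\lambda-1$ has rank one on $H_*(Z)$, no other factor has $T_\lambda\ne1$. Finally, $N$ is skew for the intersection form, so $Ps_-$ is a non-zero multiple of $s$, and $\CA s\subset\CA s_-$.
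\end{proof}

\subsection{Crossing a wall}
Let $k\ge2$, and let $e$ be the idempotent of $A(M,k)$. By Lemma \ref{lem:large}, for every hypersurface $\Delta\subset G$ the natural map
\begin{equation}\label{eq:iso}
eH_p(Z)\to eH_p(Z,\Delta)
\end{equation}
is an isomorphism of one-dimensional spaces. We identify these spaces.

Fix $r_0>0$, and let $r_\pm=r_0\pm\epsilon$, where $\epsilon>0$ is so small that the disk $|r-r_0|\le\epsilon$ meets $\Sigma$ at most in $r_0$. Let $\chi$ be a function on $\T$ which is locally constant off a hypersurface $\Delta$. Orient the level set $\T\cap\{F=r^2\}$ by the standard volume form of $\T$ divided by $dF$, and give it the multiplicity $\chi$. This defines a class $[\chi]_r\in H_p(Z,\Delta)$. Put
\[
\delta(\chi)=[\chi]_{r_+}-[\chi]_{r_-}.
\]

\begin{defn}
The function $\chi$ is \textit{null} for $Z(M,k)$ if $ea\,\delta(\chi)=0$ for all $a\in\CA$. By \eqref{eq:iso}, this does not depend on the choice of $\Delta$.
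\end{defn}

Now let $k\ge3$, and let $M'$ be as above. The module $A'=A(M',k-1)$ is $(p-1)$-large; denote its idempotent by $e'$. A hypersurface $E\subset G$ is \textit{harmless} if $A'$ does not occur in $H_*(Z\cap E)$. By Lemma \ref{lem:large}(iii), this is the case if and only if all irreducible components of $E$ are harmless. A wall is not harmless.

The \textit{jump} $J\chi$ is a function on $\T\cap W_0$, which is the real torus of $Z(M',k-1)$. It is the limit of $\chi$ as $\arg(t_1/t_0)\uparrow\varphi$ minus the limit as $\arg(t_1/t_0)\downarrow\varphi$. The first limit is taken from the side on which the merged link is longer.

\begin{prop}\label{prop:step}
Let $\chi$ be locally constant off $\Delta=E\cup g_1W_0\cup\dots\cup g_lW_0$, where $E$ is harmless, the $g_i$ are symmetries, and the walls $g_iW_0$ are distinct. If $\chi$ is null for $Z(M,k)$, then $\chi'=\sum_iJ(\chi\circ g_i)$ is null for $Z(M',k-1)$.
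\end{prop}

\begin{proof}
\underline{Step 1. One wall.} Since $M\ge1$ and $|M'-M|<1$, the interval $[\lambda',\lambda)$ contains none of the numbers \eqref{eq:crit}. So $T_{\lambda'}=1$ on $H_*(Z)$, and $e'H_*(Z)=0$. Hence the boundary map identifies $e'H_p(Z,W_0)$ with the one-dimensional space $e'H_{p-1}(Z\cap W_0)$. Let $\gamma$ span $e'H_p(Z,W_0)$. We claim that
\begin{equation}\label{eq:theta}
v=\theta\gamma\ne0\quad\text{for some }\theta\in e\CA .
\end{equation}

The only critical point of the pair over $\lambda'$ is the maximum of $F$ on $\T\cap W_0$. Near it there are holomorphic coordinates $(y_0,y)\in\C\times\C^p$, real on $\T$, such that $W_0=\{y_0=0\}$ and $F=\lambda'^2+y_0-\sum y_i^2$. Locally the fibre of $Z$ is a ball in the $y$-space, and $Z\cap W_0$ is the quadric $\sum y_i^2=\lambda'^2-r^2$. For $r>\lambda'$ the $p$th homology of this local pair is spanned by the ball
\[
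b=\{y\in\ii\R^p:|y|^2\le r^2-\lambda'^2\}.
\]
By Lemma \ref{lem:tame} the monodromy $T_{\lambda'}$ can be taken to be the identity away from the critical point. So the range of $T_{\lambda'}-1$ on $H_p(Z,W_0)$ lies in $\C b$. Since $A'$ occurs in $\CA\gamma$, the operator $T_{\lambda'}-1$ does not vanish on $\CA\gamma$. Thus $b\in\CA\gamma$.

For $\lambda'<r<\lambda$ the real level set represents $s$ and is disjoint from $W_0$. It meets $b$ transversally at the single point $y=0$. Hence $(T_\lambda-1)b=\pm s$, and $s\in\CA\gamma$. Now \eqref{eq:theta} follows from Lemma \ref{lem:A} and \eqref{eq:iso}.

\underline{Step 2. All walls.} A symmetry $g$ multiplies the volume form of $\T$ by a sign $\sgn g$, and $g_*$ commutes with $\CA$. We have
\[
g_*\delta(\chi\circ g)=(\sgn g)\,\delta(\chi),\qquad g_*s=(\sgn g)\,s.
\]
As $eH_p(Z)\subset\CA s$, it follows that $g_*v=(\sgn g)v$. Put $\gamma_i=(\sgn g_i)g_{i*}\gamma$. Then $\theta\gamma_i=v$ for each $i$.

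Since $e'H_*(Z)=0$, Lemma \ref{lem:large}(iii) gives
\[
e'H_p(Z,\Delta)\cong e'H_{p-1}(Z\cap\Delta)=\bigoplus_ie'H_{p-1}(Z\cap g_iW_0).
\]
So for any $a\in\CA$ we can write $e'a\,\delta(\chi)=\sum c_i\gamma_i$. The coefficient $c_i$ is found by taking the part of the boundary that lies on $g_iW_0$, modulo the other components of $\Delta$. The part of $\partial[\chi\circ g_i]_r$ on $W_0$ is $\pm[J(\chi\circ g_i)]_r$, with a sign independent of $i$ and $r$. Therefore
\[
e'a\,\delta(\chi')=\pm\Bigl(\sum c_i\Bigr)\partial\gamma,\qquad
\theta e'a\,\delta(\chi)=\Bigl(\sum c_i\Bigr)v .
\]
If $\chi$ is null, the second expression vanishes, and hence so does the first.
\end{proof}

\subsection{Harmless hypersurfaces}
We keep $k\ge 3$. Suppose that $M=|m|$ with $m\in\Lat$, and that $M'^2\in\Z$. Rotate the first link and set $t_0=1$, so that $F=(m+\sum t_i)(\bar m+\sum t_i^{-1})$. For $c\in\Lat$ and $I\subset\{1,\dots,k\}$ define
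\[
E(c,I)=\Bigl\{\Bigl(c+\sum_{i\in I}t_i\Bigr)\Bigl(\bar c+\sum_{i\in I}t_i^{-1}\Bigr)=1\Bigr\}.
\]
A \textit{lattice subtorus} is a set $\{t_i=\eps\}$, where $\eps$ is a lattice direction. It is a wall if $|m+\eps|=M'$.

\begin{lem}\label{lem:easy}
The hypersurfaces $\{t_i=-t_{i'}\}$, and the lattice subtori with $|m+\eps|\ne M'$, are harmless.
\end{lem}

\begin{proof}
On $\{t_i=-t_{i'}\}$ the family is $\C^*\times Z(M,k-2)$. On $\{t_i=\eps\}$ with $m+\eps=0$ it is $\C^*\times Z(1,k-2)$. In both cases Lemma \ref{lem:large}(i) applies. Otherwise the family is $Z(M'',k-1)$ with $M''=|m+\eps|$, and $0<|M''-M'|<2$. By \eqref{eq:crit}, $\lambda'$ is not one of its critical values, so $T_{\lambda'}=1$ on its homology.
\end{proof}

\begin{lem}\label{lem:harm}
Let $\ell=|I|\ge2$ and $\alpha=m-c$. Then $E(c,I)$ is harmless under either of the following conditions:
\begin{enumerate}
\item[(a)] $M'>M$, $|c|\le M$ and $|\alpha|\le M$;
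\item[(b)] $M'$ is irrational, and either $\ell\ge3$ or $|\alpha|\ne M'$.
\end{enumerate}
\end{lem}

\begin{proof}
\underline{Step 1. Possible singular values.} For $l\ge0$ consider the variety of all $(\tau,u,(t_i)_{i\in I},t'_1,\dots,t'_l)$ with non-zero entries such that
\begin{equation}\label{eq:sub}
\sum_{i\in I}t_i=u-c\tau,\qquad \sum_{i\in I}t_i^{-1}=u^{-1}-\bar c\tau^{-1}.
\end{equation}
Let $\pi_l$ map it to the point
\[
w=\Bigl(\alpha\tau+u+\sum t'_i,\ \ \bar\alpha\tau^{-1}+u^{-1}+\sum1/t'_i\Bigr)\in\C^2 .
\]
The fibre of $Z\cap E(c,I)$ over $r\ne0$ is $\pi_{k-\ell}^{-1}(r,r)$. The complex $\CG_l=R\pi_{l!}\C$ is locally constant along the orbits of the action $(w_1,w_2)\mapsto(\varkappa w_1,w_2/\varkappa)$ of $\C^*$. Write $w_1w_2=\mu^2$.

Let $\Sigma_0$ consist of $0$, of the numbers $\pm(|\alpha|\pm1)$, and, if $c\alpha\ne0$, of all $\mu$ such that
\begin{equation}\label{eq:mu}
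\mu^2=(\alpha+t)(\bar\alpha+t^{-1}),\qquad (t-c)(t^{-1}-\bar c)=d^2
\end{equation}
for some $t\in\C^*$ and $d\in\{0,1,\dots,\ell\}$. Put $\Sigma_l=\Sigma_0+\{-l,\dots,l\}$. We claim that $\CG_l$ is locally constant on the set $\mu\notin\Sigma_l$.

Let $l=0$ and $\mu\notin\Sigma_0$. If $\alpha=0$, the fibre is empty. Otherwise $w$ determines exactly two pairs $(\tau,u)$, which depend holomorphically on $w$. For each of them \eqref{eq:sub} is a fibre of $Z(1,\ell-1)$, at the parameter $d$ defined by the second formula in \eqref{eq:mu} with $t=u/\tau$. If $c=0$, then $d^2=1$ for all $w$. If $c\ne0$, then $d$ is non-zero and is not a critical value. In both cases the family is locally trivial.

To pass from $l-1$ to $l$, project to the last coordinate $t'$. The stalk of $\CG_l$ at $w$ is the compactly supported cohomology of $\C^*$ with coefficients in the pull-back of $\CG_{l-1}$ under $t'\mapsto w-(t',1/t')$. This pull-back is locally constant away from the roots of the equations
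\[
w_2t'+w_1/t'=\mu^2+1-\sigma^2,\qquad\sigma\in\Sigma_{l-1}.
\]
If $\mu\notin\Sigma_l$, then $\mu\ne0$ and $\mu\pm1\notin\Sigma_{l-1}$. So these roots are simple, depend holomorphically on $w$, and do not collide. Along each of them $w-(t',1/t')$ is non-zero and stays locally in one orbit. This proves the claim.

Suppose that $E(c,I)$ is not harmless. By Lemma \ref{lem:large}(ii), $T_{\lambda'}\neq1$ on the Borel--Moore homology of $Z\cap E(c,I)$. Hence $\lambda'\in\Sigma_{k-\ell}$, which means that
\begin{equation}\label{eq:hit}
M'+i\in\Sigma_0\quad\text{for some integer }i\ge\ell-1\ge1 .
\end{equation}

\underline{Step 2. Excluding \eqref{eq:hit}.} Put $y=1+|c|^2-d^2\in\Z$. The two solutions of \eqref{eq:mu} are
\[
\mu_\pm^2=1+|\alpha|^2+y\re\frac\alpha c\pm\sqrt{4|c|^2-y^2}\,\im\frac\alpha c .
\]
Here $\re(\alpha/c)$ and $(\im(\alpha/c))^2$ are rational. There are two cases.
\begin{enumerate}
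\item If $y^2\le4|c|^2$, then $|t|=1$. So the $\mu_\pm$ are real, and their moduli lie between $\bigl||\alpha|-1\bigr|$ and $|\alpha|+1$.
\item If $y^2>4|c|^2$ and $\mu_\pm$ is real, then $\alpha/c$ is real and $\mu_\pm^2\in\Q$.
\end{enumerate}

Assume (a). Then $M'+i>|\alpha|+1$, so $M'+i$ must come from case (2). As $|\alpha|,|c|\le|\alpha+c|$, we have $\alpha/c>0$. Consequently
\[
(M'+i)^2\le1+|\alpha|^2+(1+|c|^2)\frac{|\alpha|}{|c|}=(|\alpha|+|c|)\Bigl(|\alpha|+\frac1{|c|}\Bigr)\le M^2,
\]
which is false.

Assume (b). Then $(M'+i')^2$ is irrational for every integer $i'\ne0$. If $M'+i=\bigl||\alpha|\pm1\bigr|$, this forces $i=1$ and $|\alpha|=M'$, because $|\alpha|^2\in\Z$. Case (2) is impossible. In case (1) the two numbers $\mu_\pm^2$ are Galois conjugate, so they equal $(M'\pm i)^2$. Hence
\[
2\min(i,M')=M'+i-|M'-i|\le|\alpha|+1-\bigl||\alpha|-1\bigr|\le2 .
\]
Since $M'>1$, we get $i=1$ with equality throughout, and again $|\alpha|=M'$. But $i=1$ implies $\ell=2$, contrary to (b).
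\end{proof}

\section{Rigid clusters}\label{sect:clusters}

\subsection{Choice of parameters}
From now on $k$ is the third entry of the triple $(L,j,k)$. Define a sequence $\eps_1,\dots,\eps_{\nu_*}$ of $\nu_*=2L+2j+4$ lattice directions:
\[
\underbrace{\z,\ \z^{-1},\ \z,\ \dots,\ \z^{-1},\ \z}_{2L+1},\quad
\underbrace{\z^2,\ 1,\ \z^2,\ \dots,\ 1,\ \z^2}_{2j+1},\quad \z^{-1},\ \z^{-2}.
\]
Put $m_\nu=\eps_1+\dots+\eps_\nu$ and $M_\nu=|m_\nu|$. Then
\[
m_{2L+1}=L+\z,\qquad m_{\nu_*}=L+j\z=:M_*\ee^{\ii\vartheta}.
\]
The number \eqref{eq:r0} is $r_0=M_*-k$, and $n+1=\nu_*+k$.

Call the triple \textit{admissible} if $k$ is even, $j\ge2$, $r_0>2\cos(\pi/3-\vartheta)$, and for all $\nu\ge2L+1$
\begin{equation}\label{eq:adm}
0<\arg m_\nu<\frac\pi6,\qquad (\im w)^2<\re w\quad\text{whenever }|w-m_\nu|\le3 .
\end{equation}

\begin{lem}\label{lem:dense}
The numbers $r_0$ of admissible triples are dense in $(1,\infty)$.
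\end{lem}

\begin{proof}
Let $r=l/2+d>1$ with $l\in\Z$ and $0<d<1/2$. Let $j\to\infty$ with $j\equiv l\pmod 2$. Choose $L=3j^2/(8d)+O(1)$ so that $k=L+(j-l)/2$ is even. Then
\[
M_*-L-\frac j2=\frac{3j^2/4}{M_*+L+j/2}\to d,
\]
so $r_0\to r$. For $\nu\ge 2L+1$ we have $\re m_\nu\ge L$ and $0<\im m_\nu\le(j+2)\sqrt3/2$. As $3j^2/(4L)\to2d<1$ and $\vartheta\to0$, the triple is admissible for large $j$.
\end{proof}

Fix an admissible triple. Then $n$ is odd, $k\ge2$ and $r_0>1$. No $\eps_{\nu+1}$ is parallel to $m_\nu$, so $|M_{\nu+1}-M_\nu|<1$. Also $1=M_1=M_2<M_3<\dots<M_{2L+1}$.

If $w\in\Lat$ is as in \eqref{eq:adm}, then $0\le|w|-\re w<1/2$. Since $2\re w\in\Z$, we have
\begin{equation}\label{eq:arith}
\text{$|w|$ determines $w$ up to conjugation, and $|w|\notin\Q$ unless $w\in\R$.}
\end{equation}
The first assertion refers to the class of all such $w$. In particular, $M_\nu$ is irrational for $\nu\ge2L+1$.

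\subsection{Histories}
Consider chains of $n+1$ unit links $t_1,\dots,t_{n+1}$ modulo rotation. They form the real torus of $Z(1,n)$. Put $p_a=t_1+\dots+t_a$ and
\begin{equation}\label{eq:chi}
\chi=\prod\mathbf 1\bigl(|p_b-p_a|>1\bigr).
\end{equation}
The product is over $0\le a<b\le n+1$ with $b-a\ge2$ and $(a,b)\ne(0,n+1)$.

A \textit{history} $h$ of length $\nu\ge2$ is a sequence of successive choices, defined below. It determines a set of $\nu$ \textit{locked} links. After a common rotation these are fixed lattice directions, and their sum $m$ has $|m|=M_\nu$. The other links are \textit{free}. They are coordinates on a torus $\T_h$, which we identify with the real torus of $Z(M_\nu,n+1-\nu)$. The history also determines a function $\chi_h$ on $\T_h$.

A history of length $2$ is a choice of a wall $t_{a+1}=\z^{\pm2}t_a$, and $\chi_h$ is the jump of $\chi$ across it. A history $h$ of length $\nu<\nu_*$ is extended by choosing a free link $t_i$ and a lattice direction $\eps$ with $|m+\eps|=M_{\nu+1}$. The new history $h'$ locks $t_i=\eps$, and $\chi_{h'}$ is the jump of $\chi_h$ across this wall. As before, the side on which the sum of the locked links is longer is counted positively.

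On $\T_h$ we have $p_b-p_a=c+\sum_{i\in I}t_i$, where $I$ is the set of free links between $p_a$ and $p_b$, and $c\in\Lat$ is the sum of the locked ones. The pair $(a,b)$ is in \textit{permanent contact} if $|p_b-p_a|\equiv1$. This happens exactly when $I=\varnothing$ and $|c|=1$, or $|I|=1$ and $c=0$. For $|c|=1$ we note the identity
\begin{equation}\label{eq:factor}
(c+t+t')\Bigl(\bar c+\frac1t+\frac1{t'}\Bigr)-1=\frac{(c+t)(c+t')(t+t')}{c\,t\,t'} .
\end{equation}

\begin{lem}\label{lem:jumpset}
The function $\chi_h$ is locally constant off the lattice subtori and those hypersurfaces $E(c,I)$ which come from pairs $(a,b)$, have $|I|\ge2$, and meet $\T_h$.
\end{lem}

\begin{proof}
We show by induction that $\chi_h$ is a linear combination of products over the pairs $(a,b)$, with factors of the following form. If the pair is not in permanent contact, its factor is $\mathbf 1(|p_b-p_a|>1)$. Otherwise its factor is locally constant off the lattice subtori.

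This is clear for $\nu=2$. On taking a one-sided limit at $t_i=\eps$, we only have to look at the pairs which come into permanent contact. If such a pair had $I=\{i\}$, the limit is a constant. Otherwise it had $I=\{i,i'\}$ and $c=-\eps$. Then by \eqref{eq:factor} the limit is locally constant off $t_{i'}=\pm c$.

It remains to consider $E(c,\{i\})$ with $c\ne0$. It meets $\T_h$ only if $|c|\in\{1,\sqrt3,2\}$, and in these cases it is a union of lattice subtori.
\end{proof}

We say that $h$ is \textit{solid} if three conditions hold:
\begin{itemize}
\item its locked links are consecutive;
\item the $\nu+1$ points that they join are distinct;
\item $\chi_h$ is, up to a sign, the product \eqref{eq:chi} over the pairs that are not both among these points.
\end{itemize}
The set of these points, with its first and last point marked, is the \textit{body} of $h$.

\begin{lem}\label{lem:solid}
Let $h$ be solid, and let $h'$ lock a link $t_i=\eps$ which comes after the body. Let $p$ be the last point of the body, and suppose that $p+\eps$ is not in the body.
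\begin{enumerate}
\item[(i)] If the link is not adjacent to the body, or if $p+\eps$ touches no point of the body other than $p$, then $\chi_{h'}=0$.
\item[(ii)] Suppose that the link is adjacent to the body, and that $p+\eps$ touches exactly one other point of the body, which itself touches $p$. Then $h'$ is solid. The ratio of the signs of $h'$ and $h$ depends only on the congruence class of the body together with the new point.
\end{enumerate}
The same holds for a link before the body, with $p$ the first point and $p-\eps$ in place of $p+\eps$. The congruence in {\rm(ii)} may exchange the two ends.
\end{lem}

\begin{proof}
Only the pairs that come into permanent contact can contribute to the jump. A pair with $|I|=1$ and $c=0$ would give $p-p_a+\eps=0$ for a point $p_a$ of the body, which is excluded. A pair with $I=\varnothing$ requires that the link be adjacent to the body and that $p+\eps$ touch a further point of the body. This proves (i). In case (ii) exactly one factor jumps. Its jump is $+1$ or $-1$ according as opening the new contact increases or decreases the distance between the ends of the new body.
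\end{proof}

Let $S_\nu$, $\nu\le2L+1$, be the straight strip $\{0,m_1,\dots,m_\nu\}$ with ends $0$ and $m_\nu$. It has a symmetry which exchanges its ends. Let $B(a,b)$ be obtained from $S_{2L+1}$ by attaching two \textit{legs}. We add to the last point the first $b$ partial sums of $\z^2,1,\z^2,1,\dots$, and subtract from the first point the first $a$ of them. An end is \textit{even} or \textit{odd} according to the length of its leg. A point reflection takes $B(a,b)$ to $B(b,a)$, so it suffices to examine the last end.

Write $(\alpha,\beta)$ for $\alpha+\beta\z$, so that $\z^2=(-1,1)$, $\z^{-1}=(1,-1)$ and $\z^{-2}=(0,-1)$. Put the origin at the last point of $B(a,b)$ if $b$ is even, and at the preceding point if $b$ is odd. In the latter case the last point is $(-1,1)$. Then:
\begin{equation}\label{eq:local}
\begin{gathered}
\text{the body contains }(0,0),\ (-1,0),\ (0,-1),\text{ and also }(0,-2)\text{ if }b\ge2;\\
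\text{apart from an odd last point, it lies in the quadrant }\alpha,\beta\le0.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:shape}
Let $h$ have length $\nu\le\nu_*-2$, and let $\chi_h\ne0$. Then $h$ is solid. If $\nu\le2L+1$, its body is congruent to $S_\nu$, and its sign depends only on $\nu$. If $\nu\ge2L+1$, its body is congruent to some $B(a,b)$, where $a+b=\nu-2L-1$ and $a,b$ are not both odd.
\end{lem}

\begin{proof}
For $\nu=2$ the body is a unit triangle and the sign is $+1$. We proceed by induction, using Lemma \ref{lem:solid}. Since $\chi$ is invariant under rotations and reflections, we may place the body in the standard position, so that $m=m_\nu$. The condition $|m_\nu+\eps|=M_{\nu+1}$ allows only $\eps=\eps_{\nu+1}$ and its mirror image in the line $\R m_\nu$. The mirror image is a lattice direction only if $\arg m_\nu\in\frac\pi6\Z$. This occurs only for even $\nu\le2L$ and for $\nu=3$.

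Let $\nu=2l\le2L$. The body consists of the points $0,\dots,l$ and $\z,\dots,\z+l-1$, and $\eps=\z^{\pm1}$. Neither of the points $l+\z^{\pm1}$ is in the body. The point $l+\z^{-1}$ touches only $l$. The point $l+\z$ touches in addition $\z+l-1$, and gives $S_{\nu+1}$. The other end is symmetric to this one.

Let $\nu=2l+1<2L+1$. The body consists of $0,\dots,l$ and $\z,\dots,\z+l$, and $\eps=\z^{-1}$. The new point $l+1$ touches only the end and $l$, and gives $S_{\nu+1}$. The other end is symmetric. For $\nu=3$ the second choice of $\eps$ is reduced to the first by the symmetry of the rhombus $S_3$ in its long diagonal. So all non-zero extensions of $S_\nu$ are congruent, and their signs agree.

Let $\nu\ge2L+1$, and use \eqref{eq:local}. If both ends are even, then $\eps=\z^2$. The new point $(-1,1)$ touches only the end and $(-1,0)$, so either leg can grow. If one end is odd, then $\eps=1$. At the even end the new point $(1,0)$ touches only the end. At the odd end the new point $(0,1)$ touches only the end and $(0,0)$. So only the odd leg can grow. None of these new points is in the body.
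\end{proof}

Consequently, for every history of length $\nu\ge2L+1$ with $\chi_h\ne0$ we may assume that $m=m_\nu$, and that the subsequent links are locked in the directions $\eps_{\nu+1},\eps_{\nu+2},\dots$.

\begin{lem}\label{lem:walls}
Let $h$ have length $2\le\nu<\nu_*$, and let $M=M_\nu$, $M'=M_{\nu+1}$. Then $\chi_h$ is locally constant off a harmless hypersurface and the walls which define the extensions of $h$.
\end{lem}

\begin{proof}
We may assume that $\chi_h\neq0$. By Lemmas \ref{lem:jumpset} and \ref{lem:easy} it suffices to consider the hypersurfaces $E(c,I)$ of Lemma \ref{lem:jumpset}.

Let $\nu\le2L$. Then $c$ and $m-c$ are differences of points of $S_\nu$. The diameter of $S_\nu$ is $M<M'$, so Lemma \ref{lem:harm}(a) applies.

Let $\nu\ge2L+1$. Then $M'$ is irrational, and Lemma \ref{lem:harm}(b) applies unless $|I|=2$ and $|m_\nu-c|=M'$. In this case $|c|\le3$, because $E(c,I)$ meets $\T_h$. By \eqref{eq:arith}, $m_\nu-c$ equals $m_{\nu+1}$ or $\overline{m_{\nu+1}}$.

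In the second case $\im c=\im m_\nu+\im m_{\nu+1}$. For $\nu>2L+1$ this is at least $2\sqrt3>3$. For $\nu=2L+1$ it equals $3\sqrt3/2$, whereas the strip $S_{2L+1}$ has height $\sqrt3/2$. So this case does not occur.

In the first case $|c|=1$. By \eqref{eq:factor}, $E(c,I)$ is the union of two lattice subtori and a hypersurface $\{t_i=-t_{i'}\}$. Each of these is a wall of the stated kind or is harmless.
\end{proof}

\subsection{The last stage}
Let $h$ have length $\nu_*$. The function $F$ attains its minimum $r_0^2$ on $\T_h$ at the single point $t_*$ where all $k$ free links are opposite to $m$.

\begin{lem}\label{lem:final}
Each function $\chi_h$ is constant near $t_*$, and $\sum_h\chi_h(t_*)\ne0$, the sum being over all histories of length $\nu_*$.
\end{lem}

\begin{proof}
At $t_*$ the free links equal $f=-m/M_*=-\ee^{\ii\vartheta}$, which is not a lattice direction. For $\ell\ge2$ and $c\in\Lat$ we have
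\[
|c+\ell f|^2=|c|^2+\ell^2-2\ell\re(c\bar m)/M_* .
\]
Since $M_*$ is irrational, this number is either irrational or at least $\ell^2$. So it is not $1$. By Lemma \ref{lem:jumpset}, $\chi_h$ is constant near $t_*$.

Suppose that $\chi_h(t_*)\ne0$. Then at $t_*$ every pair in \eqref{eq:chi} is at distance at least $1$, for otherwise $\chi$ vanishes near $t_*$. By Lemma \ref{lem:shape} the chain contains a body $B(a,b)$ with one odd and one even end. The links outside this body are $\z^{-1}$, $\z^{-2}$ and $k$ copies of $f$. Since $0<\vartheta<\pi/6$, we have $|f+1|<1$ and $|f+\z|<1$. Thus a link $f$ cannot leave a point $p$ if $p-1$ or $p-\z$ is occupied. We now use \eqref{eq:local}.

At the odd end $(-1,1)$ the links $\z^{-1}$ and $\z^{-2}$ lead to occupied points, and $f$ is blocked by $(-1,0)$. So the chain terminates there.

At the even end $(0,0)$ the link $\z^{-2}$ leads to an occupied point, and $f$ is blocked. So the next link is $\z^{-1}$, and it leads to $(1,-1)$. There $f$ is blocked by $(0,-1)$. So the next link is $\z^{-2}$, and it leads to $(1,-2)$. The remaining links equal $f$. Hence $(0,-2)$ is not occupied, and the leg at this end is empty.

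Therefore, up to reversal, the chain consists of $B(2j+1,0)$ followed by $\z^{-1},\z^{-2},f,\dots,f$. Each of the points $(1,-1)$ and $(1,-2)$ touches, besides its predecessor, only the point $(0,-1)$ of the body. So Lemma \ref{lem:solid}(ii) applies to the last two steps as well, and $h$ is solid. All such histories pass through congruent bodies at every step, so they have the same sign. At least one of them exists: build the strip, then the leg, then the last two links. By the Appendix, all remaining factors of \eqref{eq:chi} equal $1$ at $t_*$. Hence the non-zero terms of the sum are all equal to $1$ or all equal to $-1$, and there is at least one of them.
\end{proof}

\section{The Mayer coefficient}\label{sect:mayer}

\begin{prop}\label{prop:base}
Let $n\ge3$ be odd. If $Y_n$ is $C^\infty$ near $r_0$, then the function \eqref{eq:chi} is null for $Z(1,n)$.
\end{prop}

\begin{proof}
Complexify each plane, so that $p_a=(u_a,v_a)\in\C^2$ and the real points are given by $v_a=\bar u_a$. Put $p_0=(0,0)$, $p_{n+1}=(r,r)$ and $X=(\C^2)^n$. For $\{a,b\}\ne\{0,n+1\}$ let
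\[
Q_{ab}=\{(u_a-u_b)(v_a-v_b)=1\},
\]
and let $D$ be the union of these quadrics. The function $\psi$ in \eqref{eq:Yn} has compact support and is locally constant off $D$. It defines a class $[\psi]_r\in H_{2n}(X,D)$, and $n!\,Y_n(r)$ is the period of the complexified volume form over this class.

By the regularity theorem, on each side of $r_0$ the function $Y_n$ has a convergent expansion in powers and logarithms. If $Y_n$ is smooth, both expansions are its Taylor series. Hence $\delta=[\psi]_{r_+}-[\psi]_{r_-}$ lies in the space $\mathcal K$ of classes whose period vanishes identically. By analytic continuation, $\mathcal K$ is an $\CA$-submodule. Let $A=A(1,n)$, which is $(n-1)$-large, and let $e$ be its idempotent.

\underline{Step 1. Where $A$ occurs.} For a graph $\Gamma$ let $Z_\Gamma$ be the intersection of the corresponding quadrics. If $\Gamma$ does not connect $0$ to $n+1$, the family $Z_\Gamma$ is constant. Otherwise choose a shortest path from $0$ to $n+1$, with $\ell$ interior vertices, and extend it to a spanning forest of $\Gamma$. Each component which does not contain the path contributes a factor $\C^2$ of translations. Discard these factors and use the edges of the forest as coordinates. Then $Z_\Gamma$ becomes a closed subfamily of the smooth family $Z(1,\ell)\times(\C^*)^i$, where $i\le n-\ell$.

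The latter family has dimension at most $n-1$. So the fibre of $Z_\Gamma$ is a disjoint union of some of its connected components and a set of dimension less than $n-1$. By Lemma \ref{lem:large}(i), $A$ can occur in $H_*(Z_\Gamma)$ only if $\ell=n$. In this case $\Gamma$ is one of the $n!$ Hamiltonian paths $\sigma$ from $0$ to $n+1$, and $Z_\sigma\cong Z(1,n)$.

\underline{Step 2. A basis of $eH_{2n}(X,D)$.} Let $W$ be one of the $Z_\Gamma$, let $Q$ be a quadric, and let $D'$ be a union of quadrics. There is an exact sequence
\[
H_i(W,D')\to H_i(W,Q\cup D')\to H_{i-1}(W\cap Q,D')\to H_{i-1}(W,D').
\]
By induction, the multiplicity of $A$ in $H_{2n}(X,D)$ is at most the sum of its multiplicities in all $H_*(Z_\Gamma)$, which is $n!$. Composing the middle maps along the edges of $\sigma$, we obtain a map
\[
R_\sigma:H_{2n}(X,D)\to H_{n-1}(Z_\sigma,\Delta_\sigma),
\]
where $\Delta_\sigma$ is the union of the other quadrics.

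Let $D_\sigma$ be the union of the quadrics of $\sigma$. For proper subsets of $\sigma$ the families are constant. So the same sequences show that the iterated boundary maps $eH_{2n}(X,D_\sigma)$ isomorphically onto $eH_{n-1}(Z_\sigma)$. Choose generators $\gamma_\sigma$ of these spaces which correspond to one another under relabelling of $p_1,\dots,p_n$. If $\sigma'\ne\sigma$, then $\sigma$ has an edge outside $\sigma'$, and $R_\sigma\gamma_{\sigma'}=0$ by exactness. Thus the $\gamma_\sigma$ form a basis of $eH_{2n}(X,D)$.

Since $\psi$ is invariant under relabelling, for every $a\in\CA$ we have $ea\delta=c\sum_\sigma\gamma_\sigma$ with some $c\in\C$. Let $\sigma$ be the path $0,1,\dots,n+1$. Its quadrics meet transversally for $r\notin\Sigma$. So the multiplicity of $R_\sigma[\psi]_r$ is, up to a fixed sign, the iterated jump of $\psi$ across them. This jump is the coefficient of $\prod_{\{a,b\}\in\sigma}f_{ab}$ in $\psi$, which equals $\prod_{\{a,b\}\notin\sigma}(1+f_{ab})=\chi$. Therefore
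\[
ea\,\delta(\chi)=\pm c\,R_\sigma\gamma_\sigma .
\]
All the $\gamma_\sigma$ have the same period, and $ea\delta\in\mathcal K$. So $c=0$, provided that $\gamma_\sigma\notin\mathcal K$.

\underline{Step 3. The period of $\gamma_\sigma$ is not zero.} Suppose that it is. Then $A$ does not occur in the module of periods of $H_{2n}(X,D_\sigma)$. By Step 2 and Lemma \ref{lem:A}, $T_{n+1}=1$ on all the other composition factors. So $T_{n+1}$ is unipotent on this module, and the expansions of these periods at $r=n+1$ contain only integer powers and logarithms.

One of these periods is the volume of the real region where all $n+1$ links of $\sigma$ have length at most $1$. Write the links as $1-a_i+\ii b_i$. The region is given by
\[
\sum a_i=n+1-r,\qquad \sum b_i=0,\qquad b_i^2\le2a_i-a_i^2 .
\]
By scaling, its volume is asymptotic to $C(n+1-r)^{3n/2}$ with $C>0$ as $r\uparrow n+1$. Since $n$ is odd, this is a contradiction.
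\end{proof}

\section{Proof of Theorem \ref{thm:coef}}\label{sect:proof}

By Lemma \ref{lem:dense} it suffices to consider an admissible triple. Suppose that $Y_n$ is $C^\infty$ near $r_0$. Put $\chi^{(1)}=\chi$. For $\nu\ge2$ let $\chi^{(\nu)}$ be the sum of the $\chi_h$ over all histories of length $\nu$, regarded as a function on the real torus of $Z(M_\nu,n+1-\nu)$. The identification of $\T_h$ with this torus is unique up to a symmetry. At each step we use the one provided by the symmetries $g_i$ in Proposition \ref{prop:step}. We show that every $\chi^{(\nu)}$ is null.

For $\nu=1$ this is Proposition \ref{prop:base}. The function $\chi$ is locally constant off the hypersurfaces
\[
(t_{a+1}+\dots+t_b)(t_{a+1}^{-1}+\dots+t_b^{-1})=1 .
\]
For $b-a=2$ these consist of the walls $t_{a+2}=\z^{\pm2}t_{a+1}$, with $M=M'=1$. For $b-a=\ell\ge3$ the family on such a hypersurface is the product of a fixed variety and $Z(1,n+1-\ell)$. The latter has dimension $n-\ell<n-2$, so the hypersurface is harmless by Lemma \ref{lem:large}(i). By Proposition \ref{prop:step}, $\chi^{(2)}$ is null.

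For $2\le\nu<\nu_*$, Lemma \ref{lem:walls} shows that Proposition \ref{prop:step} applies to $\chi^{(\nu)}$, and that the resulting function is $\chi^{(\nu+1)}$. By induction, $\chi^{(\nu_*)}$ is null for $Z(M_*,k)$.

On the other hand, $r_0^2=(M_*-k)^2$ is the minimum of $F$ on the real torus. So the real level set is empty for $r=r_-$. For $r=r_+$ it is a small sphere around $t_*$, which represents $s_-$. By Lemma \ref{lem:final},
\[
\delta\bigl(\chi^{(\nu_*)}\bigr)=Cs_-,\qquad C\ne0 .
\]
By Lemma \ref{lem:A} and \eqref{eq:iso}, the function $\chi^{(\nu_*)}$ is not null. This contradiction proves Theorem \ref{thm:coef}, and with it Theorem \ref{thm:main}. \qed

\section{Appendix: the final configuration}

We check that in the chain found in Lemma \ref{lem:final} each free point is at distance greater than $1$ from all points other than its neighbours in the chain. Let $P$ be the last point of the body, and let $x=P-M_*\ee^{\ii\vartheta}$ be the first. The free points are
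\[
q_l=P-l\ee^{\ii\vartheta}=x+(M_*-l)\ee^{\ii\vartheta},\qquad 1\le l\le k.
\]
They lie on one line with $P$, at unit spacing. Every point of the body other than $P$ has one of the forms
\[
P+\z-i,\qquad P+2\z-i,\qquad x+i\z,\qquad x+\z^2+i\z,\qquad i=0,1,2,\dots
\]

\subsection{The strip}
The points $P+2\z-i$ lie more than $\sqrt3$ above every $q_l$. Put $u=l(1-\cos\vartheta)$ and $w=l\sin\vartheta$, so that $0<u<w$. Then
\[
|P+\z-i-q_l|^2=\Bigl(\frac12+l-i-u\Bigr)^2+\Bigl(\frac{\sqrt3}2+w\Bigr)^2\ge\frac14-u+\frac34+\sqrt3\,w>1 .
\]

\subsection{The leg}
Write $q_l=x+d\ee^{\ii\vartheta}$, where $d\ge r_0>2\cos(\pi/3-\vartheta)>1$. Then $|q_l-x|>1$, and
\[
|q_l-x-\z|^2=1+d^2-2d\cos(\pi/3-\vartheta)>1 .
\]
The angle between $\z^2$ and $\ee^{\ii\vartheta}$ is obtuse, so $|q_l-x-\z^2|>1$. Finally, both $\sin(\pi/3-\vartheta)$ and $\sin(2\pi/3-\vartheta)$ exceed $1/2$. Hence all other points of the leg are at distance greater than $1$ from the line through $x$ and $P$.

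\end{document}
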